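\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{mathpazo,amssymb}
\usepackage{enumerate}
\usepackage[colorlinks=true]{hyperref}

\title[Homogeneous evolution equations]{Regularizing effect of evolution
  equations homogeneous of order zero: a proof without compactness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand\R{\mathbb{R}}
\newcommand\td{\mathrm{d}}
\newcommand\abs[1]{\lvert#1\rvert}
\newcommand\norm[1]{\lVert#1\rVert}
\newcommand\DA{\overline{D(A)}^{X}}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\Rg}{Rg}

\begin{document}

\begin{abstract}
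  Hauer and Maz\'on showed that the mild solutions governed by a
  completely accretive operator, homogeneous of order zero, are strong
  solutions whose time derivative has norm at most $2\norm{u_0}/t$. We
  give a short proof which takes from semigroup theory only the
  Crandall--Liggett generation theorem. All estimates come from one
  identity. The derivative is obtained by maximizing a function of one
  real variable, a step which replaces both weak compactness and the
  structure theory of completely accretive operators. We also correct
  two assertions of the original statement.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

B\'enilan and Crandall~\cite{BC81} discovered that if an accretive
operator $A$ is homogeneous of order $\alpha>0$, $\alpha\neq1$, then
scaling alone makes the solutions of
\begin{equation}\label{eq:CP}
  \frac{\td u}{\td t}+Au\ni0,\qquad u(0)=u_0,
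\end{equation}
locally Lipschitz continuous on $(0,\infty)$. Hauer and
Maz\'on~\cite{HM} treated the order $\alpha=0$, which is that of the
total variation flow. Their theory has two main results. The
first~\cite[Theorem~2.3]{HM} is the Lipschitz estimate, with a forcing
term allowed. In spaces such as $L^1$, a Lipschitz curve may be nowhere
differentiable. The second and deeper result~\cite[Theorem~4.13]{HM}
says that for \emph{completely accretive} $A$, the right derivative
$u'_+(t)$ nevertheless exists at every $t>0$, equals minus the minimal
section of $A$ at $u(t)$, and satisfies
\begin{equation}\label{eq:intro}
  \norm{u'_+(t)}\le\frac{2\norm{u_0}}{t},\qquad\text{and}\qquad
  u'_+(t)\le\frac{u(t)}{t}\quad\text{if $u_0\ge0$.}
\end{equation}

The proof of the second result in~\cite{HM} rests on several facts
imported from~\cite{BC91} and~\cite{CH}, collected
in~\cite[Propositions~4.10 and~4.11]{HM}. These are the weak sequential
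compactness of the sets $\{g\,|\,g\ll w\}$, where $\ll$ is the relation
recalled in Section~\ref{sec:framework}; a criterion for passing from
weak to strong convergence; a description of $D(A)$ by difference
quotients; and the convergence of these quotients to the minimal
section. Hauer's later treatment~\cite{H} of all orders $\alpha\ne1$
also goes through a compactness lemma.

The purpose of this note is to prove both results without any of these
facts. Apart from textbook analysis, the proofs use only the generation
theorem of Crandall and Liggett~\cite{CL}.

In Section~\ref{sec:main}, we derive the first result
(Theorem~\ref{thm:estimate}) from one identity. This is the scaling
argument of~\cite{BC81,HM} with two terms in place of three, and we
claim no new idea there. Section~\ref{sec:accretive} contains the
little that we need about accretive operators.

The real simplification is in Section~\ref{sec:complete}, where we
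prove the second result (Theorem~\ref{thm:strong}). Both estimates
in~\eqref{eq:intro} are read off from the relation
\[
  u(t)-t\,u'_+(t)\ll u_0 .
\]
To see that the derivative exists, we show directly that the difference
quotients $q_h$ form a Cauchy family (Lemma~\ref{lem:key}). For a
suitable convex functional $\Phi$ and a constant $c$ slightly below
$\sup_h\Phi(q_h)$, we take a maximum point $s$ of
$r\mapsto r\,(\Phi(q_r)-c)$. One convexity inequality then shows that
$q_h$ is close to $q_s$ for \emph{every} $h<s$. The operator $A$ plays
no part in this step.

The choice of $s$ is adapted from the record times which Karlsson and
Margulis~\cite{KM} and Karlsson~\cite{K} use to study nonexpansive maps
at large times. Obtaining differentiability of semigroups from
convexity is classical in Hilbert and uniformly convex spaces; see
K\=omura~\cite{Ko} and Plant~\cite{P}. For semigroups generated by
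$m$-completely accretive operators, the conclusion of
Lemma~\ref{lem:key} is due to B\'enilan and Crandall~\cite{BC91}. Our
contribution is the proof.

Two assertions of~\cite[Theorem~4.13]{HM} are false if read literally.
The derivative at \emph{every} $t>0$ has to be the right derivative, as
it is in~\cite[Remark~4.14]{HM}. Further, the bound of $\abs{u'_+(t)}$
by $2e^{\omega t}\abs{u_0}/t$ holds in the sense of $\ll$, and not
almost everywhere. We prove the theorem with these two corrections, in
its full generality and with the factor $e^{\omega t}$ removed.
Section~\ref{sec:application} contains the application to total
variation flows, and an example showing that both corrections are
necessary.

\section{Main estimate}\label{sec:main}

In this section, $X$ is a real vector space with a semi-norm
$\norm{\cdot}_X$. Throughout the paper, we write
\[
  D_hu(t):=\frac{u(t+h)-u(t)}{h},\qquad
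  u'_+(t):=\lim_{h\to0+}D_hu(t).
\]

\begin{definition}
  An operator $A\subseteq X\times X$ is \emph{homogeneous of order
  zero} if $(u,v)\in A$ implies $(\lambda u,v)\in A$ for all
  $\lambda>0$.
\end{definition}

We do not require $A(\lambda u)=Au$ for $\lambda=0$. That would make
$A$ constant on its domain and exclude the $1$-Laplacian.

Let $C\subseteq X$ be a cone containing $0$. Consider mappings
$T_t:C\times L^1(0,T;X)\to C$, $0\le t\le T$, which stand for the
solution operators of $u'+Au\ni f$; functions $f$ are extended by zero
beyond $T$. Homogeneity of order zero is expressed by
\begin{equation}\label{eq:scaling}
  T_{\lambda t}(u_0,f)=\lambda\,T_t\big(\lambda^{-1}u_0,f(\lambda\,\cdot)\big)
  \qquad(\lambda>0;\ t,\lambda t\in[0,T]),
\end{equation}
and stability, for some $L\ge1$ and $\omega\in\R$, by
\begin{equation}\label{eq:stable}
  \begin{split}
  &\norm{T_t(u_0,f)-T_t(\hat u_0,\hat f)}_X\\
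  &\qquad\le Le^{\omega t}\Big[\norm{u_0-\hat u_0}_X
  +\int_0^te^{-\omega s}\norm{f(s)-\hat f(s)}_X\,\td s\Big].
  \end{split}
\end{equation}

\begin{theorem}[{cf.~\cite[Theorem~2.3]{HM}}]\label{thm:estimate}
  Assume \eqref{eq:scaling}, \eqref{eq:stable} and $T_t(0,0)=0$ for all
  $t$. Let $u=T_{\cdot}(u_0,f)$, $0<t<t+h\le T$, and
  \[
    V_\xi:=\frac1\xi\int_0^te^{-\omega s}\norm{f(s+\xi s)-f(s)}_X\,\td s,
    \qquad V:=\limsup_{\xi\to0+}V_\xi .
  \]
  Then
  \begin{equation}\label{eq:estimate}
    \norm{D_hu(t)}_X\le\frac{Le^{\omega t}}{t}
    \Big[2\norm{u_0}_X+\big(1+\tfrac ht\big)V_{h/t}
    +\int_0^te^{-\omega s}\norm{f(s)}_X\,\td s\Big].
  \end{equation}
  With $V$ in place of $(1+\frac ht)V_{h/t}$, the same bound holds for
  $\limsup_{h\to0+}\norm{D_hu(t)}_X$, and for $\norm{u'_+(t)}_X$ if
  this derivative exists. If $f$ is locally absolutely continuous and
  a.e.\ differentiable, then
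  $V\le\int_0^te^{-\omega s}s\norm{f'(s)}_X\,\td s$.
\end{theorem}

\begin{proof}
  For $\lambda=1+h/t$, equation~\eqref{eq:scaling} can be written as
  \begin{equation}\label{eq:identity}
    u(t)-t\,D_hu(t)=\frac{\lambda}{\lambda-1}
    \Big[T_t(u_0,f)-T_t\big(\lambda^{-1}u_0,f(\lambda\,\cdot)\big)\Big].
  \end{equation}
  Apply~\eqref{eq:stable} to the bracket and to
  $u(t)=T_t(u_0,f)-T_t(0,0)$. Since
  $\frac{\lambda}{\lambda-1}(u_0-\lambda^{-1}u_0)=u_0$, the two bounds
  add up to~\eqref{eq:estimate}, in which we may let $h\to0+$. For the
  last claim, the inequality
  $\norm{f(\lambda s)-f(s)}_X\le\int_s^{\lambda s}\norm{f'(r)}_X\,\td r$
  and Fubini's theorem give
  $V_{h/t}\le e^{\abs{\omega}h}\int_0^{t+h}e^{-\omega r}r\norm{f'(r)}_X\,\td r$.
\end{proof}

\section{Accretive operators of order zero}\label{sec:accretive}

Now let $X$ be a Banach space and $A$ an \emph{$m$-accretive} operator
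on $X$. This means that for every $\eta>0$, the resolvent
$J_\eta=(I+\eta A)^{-1}$ is a $1$-Lipschitz mapping defined on all of
$X$. The Crandall--Liggett theorem~\cite{CL} provides a strongly
continuous semigroup $\{T_t\}_{t\ge0}$ of contractions on $\DA$ such
that
\begin{equation}\label{eq:CL}
  \lim_{n\to\infty}\ \max_{0\le k\le n}\norm{J_{t/n}^kx-T_{kt/n}x}_X=0
  \qquad\text{for all $t>0$, $x\in\DA$.}
\end{equation}
The orbit $u(t)=T_tu_0$ is the \emph{mild solution} of~\eqref{eq:CP}.
It is a \emph{strong solution} if on $(0,\infty)$ it is locally
absolutely continuous, is differentiable a.e., and
satisfies~\eqref{eq:CP} a.e.

If $(0,0)\in A$, then $J_\eta0=0$. If $A$ is homogeneous of order zero,
then multiplying $x=y+\eta b$, $(y,b)\in A$, by $\lambda>0$ shows that
$J_{\lambda\eta}(\lambda x)=\lambda J_\eta x$. Under these two
assumptions, \eqref{eq:CL} therefore gives
\begin{equation}\label{eq:scaling0}
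  T_t0=0\qquad\text{and}\qquad T_{\lambda t}x=\lambda\,T_t(\lambda^{-1}x).
\end{equation}

The next lemma is classical (cf.~\cite{CL,B}) and does not use
homogeneity. We include its proof for completeness.

\begin{lemma}\label{lem:equation}
  If $x\in\DA$ and $z=\lim_{h\to0+}(T_hx-x)/h$ exists in $X$, then
  $(x,-z)\in A$.
\end{lemma}

\begin{proof}
  Choose $(y,b)\in A$ with $y+b=x-z$. We have to show that $d:=x-y$
  vanishes. Fix $\theta\in(0,1)$ and define the Lipschitz function
  $F(v):=\theta^{-1}(\norm{v-y-\theta b}_X-\norm{v-y}_X)$. Let
  $\eta=h/n\le\theta$ and $x_k=J_\eta^kx$. Since $y=J_\eta(y+\eta b)$
  and the norm is convex,
  \[
    \norm{x_{k+1}-y}_X\le\norm{x_k-y-\eta b}_X\le\norm{x_k-y}_X+\eta F(x_k).
  \]
  Summing over $k<n$ and using~\eqref{eq:CL}, we get
  $\norm{T_hx-y}_X-\norm{d}_X\le\int_0^hF(T_sx)\,\td s$. Divide by $h$
  and let $h\to0+$. If $\kappa$ denotes the right derivative at $0$ of
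  the convex function $h\mapsto\norm{d+hz}_X$, the result is
  \[
    \kappa\le F(x)=\frac{\norm{(1-\theta)d+\theta z}_X-\norm{d}_X}{\theta}.
  \]
  As $\theta\to0+$, the right-hand side tends to $\kappa-\norm{d}_X$.
  Hence $d=0$.
\end{proof}

\section{Completely accretive operators of order zero}\label{sec:complete}

\subsection{Framework}\label{sec:framework}

The setting is that of~\cite{BC91,HM}. Let $(\Sigma,\mu)$ be a
$\sigma$-finite measure space with $\mu\neq0$. The usual norm of the
Banach space $L^1+L^\infty$ can be written as
\[
  \norm{g}_{1+\infty}=\inf_{k>0}\Big(k+\int_\Sigma[\abs{g}-k]^+\,\td\mu\Big),
\]
and $L_0$ is the closed subspace of those $g$ for which the integral is
finite for all $k>0$. Every convergent sequence in $L_0$ has a
subsequence converging a.e.

Let $\mathcal J_0$ be the set of convex, lower semicontinuous functions
$j:\R\to[0,\infty]$ with $j(0)=0$, and put
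$\Phi_j(g)=\int_\Sigma j(g)\,\td\mu$. One writes
\[
  g\ll w\qquad\text{if}\qquad\Phi_j(g)\le\Phi_j(w)\quad
  \text{for all $j\in\mathcal J_0$.}
\]
This relation is transitive, it is preserved when both sides are
multiplied by the same real number, and the sets $\{g\,|\,g\ll w\}$ are
convex. Moreover,
\begin{equation}\label{eq:ll}
  g\ll w,\ w\ge0\ \Longrightarrow\ g\ge0;\qquad
  g_1,g_2\ll w\ \Longrightarrow\ \abs{g_1-g_2}\ll2\abs{w}.
\end{equation}
For the first implication, take $j(r)=[-r]^+$. For the second, use
$2j(\abs{a-b})\le j(2\abs{a})+j(2\abs{b})$ and
$j(2\abs{\cdot})\in\mathcal J_0$.

\begin{definition}
  A Banach space $X$ of measurable functions is \emph{normal} if
  $g\ll w\in X$ implies $g\in X$ and $\norm{g}_X\le\norm{w}_X$. A
  mapping $S$ is a \emph{complete contraction} if
  $Su-S\hat u\ll u-\hat u$ on its domain. An operator $A$ on $X$ is
  \emph{$\omega$-quasi $m$-completely accretive} if
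  $\Rg(I+\eta A)=X$ for all small $\eta>0$ and
  \begin{equation}\label{eq:ca}
    u-\hat u\ll(1+\eta\omega)(u-\hat u)+\eta(v-\hat v)
  \end{equation}
  for all $(u,v),(\hat u,\hat v)\in A$ and $\eta>0$. Its \emph{minimal
  section} is
  $A^\circ u:=\{v\in Au\,|\,v\ll\hat v\text{ for all }\hat v\in Au\}$.
\end{definition}

In a normal space, an element of $A^\circ u$ has the least norm in
$Au$. The spaces $L_0$, $L^q$ ($1\le q\le\infty$) and the Orlicz spaces
$L^\psi$ are normal. As in~\cite{HM}, we consider normal spaces $X$
with the property
\begin{equation}\label{eq:property}
  g_n\ll g\in X\ \text{ and }\ g_n\to g\text{ a.e.}
  \quad\Longrightarrow\quad g_n\to g\text{ in $X$.}
\end{equation}
Examples are $L_0$ and $L^q$, $1\le q<\infty$. We need three routine
facts about limits.

\begin{lemma}\label{lem:limits}
  \begin{enumerate}[(1)]
  \item If $j\in\mathcal J_0$ is Lipschitz continuous and vanishes near
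    $0$, then $\Phi_j$ is finite and continuous on $L_0$.
  \item The relation $\ll$ is closed in $L_0\times L_0$.
  \item Every normal Banach space $X\subseteq L_0$ embeds continuously
    in $L_0$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  (1) We have $j(r)\le M[\abs{r}-\delta]^+$ for some $M,\delta>0$. So
  the convex functional $\Phi_j$ is finite on $L_0$ and at most
  $M\delta$ on the ball $\norm{g}_{1+\infty}<\delta$. Hence it is
  continuous.

  (2) Each $j\in\mathcal J_0$ is the supremum of a sequence of affine
  functions $\ell_i$. The functions $\max_{i\le m}[\ell_i-\frac1m]^+$
  are as in (1) and increase to $j$. Now use (1) and monotone
  convergence.

  (3) Fix $g_0\ne0$ with $0\le g_0\le1$ and $\int g_0\,\td\mu\le1$. Let
  $g\in X$ with $\norm{g}_{1+\infty}=3$. Then
  $\int[\abs{g}-1]^+\,\td\mu\ge2$, so after changing the sign of $g$ if
  necessary, $\int_{\{g>1\}}g\,\td\mu\ge1$. For $j\in\mathcal J_0$, the
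  ratio $j(r)/r$ is nondecreasing in $r>0$, whence
  $\Phi_j(g_0)\le j(1)\le\Phi_j(g)$. Thus $g_0\ll g$ and
  $\norm{g}_X\ge\norm{g_0}_X>0$.
\end{proof}

\subsection{Existence of the time derivative}

The following lemma is the core of the proof.

\begin{lemma}\label{lem:key}
  Let $v:[0,\infty)\to L_0$ be continuous, $q_h:=D_hv(0)$, and
  $0\le w\in L_0$. Suppose that
  \[
    D_hv(r)\ll q_h\quad\text{and}\quad\abs{q_h}\ll w
    \qquad\text{for all $h,r>0$.}
  \]
  Then $z=\lim_{h\to0+}q_h$ exists in $L_0$, and $q_h\ll z$ for all
  $h>0$.
\end{lemma}

\begin{proof}
  Given $\delta>0$, choose $M>0$ with $\int[w-M]^+\,\td\mu\le\delta$,
  and set
  \[
    p(a)=\sign(a)\min\big\{[\abs{a}-\delta]^+,M\big\},\qquad
    j(a)=\int_0^ap(r)\,\td r,\qquad\Phi=\Phi_j.
  \]
  Since $\abs{a-p(a)}\le\delta+[\abs{a}-M]^+$ and $\abs{q_h}\ll w$,
  \begin{equation}\label{eq:tail}
    \norm{q_h-p(q_h)}_{1+\infty}\le2\delta\qquad\text{for all $h>0$.}
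  \end{equation}
  Since $0\le p'\le1$, all $a,b\in\R$ satisfy
  \begin{equation}\label{eq:convex}
    \begin{split}
    j(b)-j(a)-p(a)(b-a)&\ge\int_a^b\big(p(r)-p(a)\big)p'(r)\,\td r\\
    &=\tfrac12\big(p(b)-p(a)\big)^2 .
    \end{split}
  \end{equation}

  As $j$ is even, $\Lambda:=\sup_{h>0}\Phi(q_h)\le\Phi(w)<\infty$. The
  function
  \[
    G(r):=r\,\big(\Phi(q_r)-\Lambda+\delta^2\big),\qquad G(0):=0,
  \]
  is continuous by Lemma~\ref{lem:limits}(1), and $G(\tau)>0$ for some
  $\tau>0$. Let $s$ be a maximum point of $G$ on $[0,\tau]$. Then
  $s>0$.

  For $0<h<s$, we have
  \[
    s\,q_s=h\,q_h+(s-h)\,\tilde q,\qquad\text{where}\quad
    \tilde q:=D_{s-h}v(h)\ll q_{s-h}.
  \]
  Apply~\eqref{eq:convex} with $a=q_s$, once to $b=q_h$ and once to
  $b=\tilde q$, and add the two inequalities with weights $h$ and
  $s-h$. The linear terms cancel. Dropping the second square and
  integrating, we find
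  \begin{align*}
    \tfrac h2\,\norm{p(q_h)-p(q_s)}_2^2
    &\le h\,\Phi(q_h)+(s-h)\,\Phi(\tilde q)-s\,\Phi(q_s)\\
    &\le h\,\Lambda+(s-h)\,\Phi(q_{s-h})-s\,\Phi(q_s)\\
    &=h\,\delta^2+G(s-h)-G(s)\ \le\ h\,\delta^2 .
  \end{align*}
  Now $\norm{g}_{1+\infty}\le\norm{g}_2$, because
  $[\abs{g}-k]^+\le g^2/(4k)$. Together with~\eqref{eq:tail}, this gives
  \[
    \norm{q_h-q_s}_{1+\infty}\le6\delta\qquad\text{for all $0<h<s$.}
  \]
  As $\delta$ was arbitrary, $(q_h)$ is a Cauchy family as $h\to0+$, and
  so it has a limit $z\in L_0$.

  Finally, $q_h$ is the mean of the functions $D_{h/n}v(kh/n)$,
  $0\le k<n$. Hence $q_h\ll q_{h/n}$, and $q_h\ll z$ follows from
  Lemma~\ref{lem:limits}(2).
\end{proof}

We can now prove that mild solutions are strong.

\begin{theorem}[{cf.~\cite[Theorem~4.13]{HM}}]\label{thm:strong}
  Let $X\subseteq L_0$ be a normal Banach space with
  property~\eqref{eq:property}, and $\omega\in\R$. Let $A$ be
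  $\omega$-quasi $m$-completely accretive in $X$ and homogeneous of
  order zero, with $(0,0)\in A$. Then the semigroup $\{T_t\}_{t\ge0}$
  generated by $-A$ extends by continuity to the closure $C$ of $D(A)$
  in $L_0$, and $C=\{0\}$ if $\omega<0$. For every $u_0\in C$, the
  orbit $u(t)=T_tu_0$ has the following properties at every $t>0$.
  \begin{enumerate}[(1)]
  \item The derivative $u'_+(t)$ exists in $L_0$, and
    \[
      u(t)-t\,u'_+(t)\ll u_0,\qquad
      \abs{u'_+(t)}\ll\frac{2\abs{u_0}}{t}.
    \]
    If $u_0\ge0$, then $u'_+(t)\le u(t)/t$ a.e.\ on $\Sigma$.
  \item For every normal Banach space $Y$ containing $u_0$,
    \[
      \norm{u'_+(t)}_Y\le\frac{2\norm{u_0}_Y}{t}.
    \]
    If $Y\subseteq L_0$ has property~\eqref{eq:property}, then
    $D_hu(t)\to u'_+(t)$ in $Y$.
  \item If $u_0\in\DA$, then $u'_+(t)$ exists in $X$, $u(t)\in D(A)$,
    and $-u'_+(t)\in A^\circ u(t)$. Moreover, $u$ is a strong solution
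    of~\eqref{eq:CP} in $X$.
  \end{enumerate}
\end{theorem}

\begin{proof}
  Whenever we pass to the limit in $\ll$, we use
  Lemma~\ref{lem:limits}(2) and~(3).

  We first remove $\omega$. Let $(x,y),(\hat x,\hat y)\in A$ and
  $\varepsilon,\eta>0$. Apply~\eqref{eq:ca} to $(\varepsilon x,y)$ and
  $(\varepsilon\hat x,\hat y)$ with step $\varepsilon\eta$, and divide
  by $\varepsilon$:
  \[
    x-\hat x\ll(1+\varepsilon\eta\omega)(x-\hat x)+\eta(y-\hat y).
  \]
  If $\omega<0$, take $\varepsilon=-1/(\eta\omega)$ and let $\eta\to0$;
  this gives $x=\hat x$, so $C=\{0\}$. For any $\omega$, letting
  $\varepsilon\to0$ gives~\eqref{eq:ca} with $\omega=0$. Since
  $\Rg(I+\lambda\eta A)=\lambda\Rg(I+\eta A)$ for $\lambda>0$, every
  $J_\eta$ is thus a complete contraction defined on $X$.
  By~\eqref{eq:CL}, every $T_t$ is a complete contraction, and in
  particular a contraction for $\norm{\cdot}_{1+\infty}$. Therefore
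  $\{T_t\}_{t\ge0}$ extends to a semigroup of complete contractions on
  $C$, which has continuous orbits in $L_0$ and
  satisfies~\eqref{eq:scaling0}.

  (1) Complete contractivity, applied to $T_tu_0-T_t0$ and to
  identity~\eqref{eq:identity} with $f=0$, gives
  \begin{equation}\label{eq:two}
    u(t)\ll u_0\qquad\text{and}\qquad u(t)-t\,D_hu(t)\ll u_0
    \qquad\text{for all $h>0$.}
  \end{equation}
  So $\abs{D_hu(t)}\ll2\abs{u_0}/t$ by~\eqref{eq:ll}. Also
  $D_hu(t+r)\ll D_hu(t)$, because $T_r$ is a complete contraction. By
  Lemma~\ref{lem:key} for $v=u(t+\cdot)$, the derivative $z=u'_+(t)$
  exists in $L_0$ and $D_hu(t)\ll z$. Letting $h\to0+$
  in~\eqref{eq:two} gives $u(t)-tz\ll u_0$. The other two claims follow
  from~\eqref{eq:ll}.

  (2) The function $tz$ is the difference of $u(t)$ and $u(t)-tz$, each
  of which has $Y$-norm at most $\norm{u_0}_Y$. Further,
  $D_hu(t)\ll z\in Y$, and every sequence $h_n\to0+$ has a subsequence
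  along which $D_{h_n}u(t)\to z$ a.e. Thus~\eqref{eq:property} gives
  convergence in $Y$.

  (3) Put $x=u(t)$. By (2) with $Y=X$ and Lemma~\ref{lem:equation},
  $-z\in Ax$. If $y\in Ax$, then $x=J_\eta(x+\eta y)$, and so
  \[
    J_\eta^{k+1}x-J_\eta^kx\ll J_\eta x-x\ll-\eta y
    \qquad\text{for all $k\ge0$.}
  \]
  Taking $\eta=h/n$ and averaging over $k<n$, we get
  $(J_{h/n}^nx-x)/h\ll-y$. Let $n\to\infty$ and then $h\to0+$. This
  yields $-z\ll y$, and hence $-z\in A^\circ x$.

  Lastly, $\norm{D_hu(t)}_X\le2\norm{u_0}_X/t$ by~\eqref{eq:two}. For
  $0<a<b$, the continuity of $u$ and dominated convergence for Bochner
  integrals give
  \[
    u(b)-u(a)=\lim_{h\to0+}\int_a^bD_hu(t)\,\td t=\int_a^bu'_+(t)\,\td t .
  \]
  So $u$ is locally Lipschitz continuous on $(0,\infty)$ and
  differentiable a.e.\ in $X$.
\end{proof}

\begin{remark}
  All initial values and norms of~\cite[Theorem~4.13]{HM} are covered.
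  If $Y=L^q$, $1\le q<\infty$, or $Y=L^\psi$ for an $N$-function
  $\psi$, then $Y$ embeds continuously in $L_0$. Hence the closure of
  $\DA\cap L^1\cap L^\infty$ in $Y$ lies in $C$, and the two extensions
  of $T_t$ agree on it. For $u_0\in\DA\cap L^\infty$, take
  $Y=L^\infty$. The bounds with the factor $e^{\omega t}$ follow, since
  $e^{\omega t}\ge1$ if $\omega\ge0$, and $u\equiv0$ if $\omega<0$.
\end{remark}

\section{Application}\label{sec:application}

\subsection{Local and nonlocal total variation flows}

Let $\Sigma\subseteq\R^d$ be a bounded domain with smooth boundary. The
negative Neumann $1$-Laplacian is $m$-completely accretive and densely
defined in $L^1(\Sigma)$ by~\cite{ABCM}. The fractional Dirichlet
$1$-Laplacian has the same properties in $L^2(\Sigma)$ by~\cite{MRT}.
Both operators are homogeneous of order zero and contain $(0,0)$. Thus
Theorem~\ref{thm:strong} applies with $C=L^1(\Sigma)$, and we recover
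the estimates of~\cite[Section~5]{HM} for the unperturbed flows.

\begin{corollary}
  Let $u$ be the solution of either flow with initial value
  $u_0\in L^q(\Sigma)$, $1\le q\le\infty$. At every $t>0$, the
  derivative $u'_+(t)$ exists in $L^1(\Sigma)$, and in $L^q(\Sigma)$ if
  $q<\infty$. It satisfies~\eqref{eq:intro} for the $L^q$-norm.
\end{corollary}

\subsection{The total variation flow on two points}

We close by justifying the two corrections announced in the
introduction.

\begin{example}
  Let $\Sigma=\{1,2\}$ with the counting measure, and let $A$ be the
  subdifferential of $u\mapsto\abs{u_1-u_2}$ on $X=\R^2$, that is,
  \[
    Au=\big\{(\sigma,-\sigma)\,\big|\,\abs{\sigma}\le1,\
    \sigma\,(u_1-u_2)=\abs{u_1-u_2}\big\}.
  \]
  This operator is maximal monotone, is homogeneous of order zero, and
  contains $(0,0)$. For $(u,v),(\hat u,\hat v)\in A$ and $\eta>0$, the
  vectors $d=u-\hat u$ and $g=d+\eta(v-\hat v)$ satisfy
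  $d_1+d_2=g_1+g_2$ and $\abs{d_1-d_2}\le\abs{g_1-g_2}$. So $d$ is a
  convex combination of $(g_1,g_2)$ and $(g_2,g_1)$, whence $d\ll g$.
  Thus Theorem~\ref{thm:strong} applies with $\omega=0$.

  The solution with initial value $u_0=(2,0)$ is
  \[
    u(t)=(2-t,\,t)\quad\text{for $t\le1$,}\qquad
    u(t)=(1,1)\quad\text{for $t\ge1$.}
  \]
  It has no two-sided derivative at $t=1$. For $0<t<1$, we have
  $A^\circ u(t)=\{(1,-1)\}$, while $u_0$ vanishes at the second point.
  Hence the pointwise inequality
  $\abs{A^\circ u(t)}\le2\abs{u_0}/t$ fails there.
\end{example}

\end{document}
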